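\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Carry}{Carry}
\def\Enn{\mathbb{N}}
\def\Zee{\mathbb{Z}}
\newcommand{\fl}[2]{\lfloor #1 \rfloor_{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The First-Order Theory of Arnoux--Rauzy Words is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first-order theory of the Sturmian words, with addition, is known to be
decidable. We prove that for their three-letter analogues, the Arnoux--Rauzy
words, it is undecidable, and indeed $\Pi^1_1$-complete. The cause is
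imbalance: for each $C$, the theory of the Arnoux--Rauzy words that stay
$C$-balanced under desubstitution is decidable. This covers all Arnoux--Rauzy
words whose partial quotients are bounded by a given constant.
\end{abstract}

\section{Introduction}

To an infinite word ${\bf x}$ we attach the structure
$\mathcal N_{\bf x}=(\Enn,<,+,0,1,n\mapsto{\bf x}[n])$. For example, the sentence
$$\exists i,n\ \ (n\geq 1)\ \wedge\ \forall t\ \bigl(t<n\implies {\bf x}[i+t]={\bf x}[i+n+t]\bigr)$$
holds in $\mathcal N_{\bf x}$ exactly when $\bf x$ contains a square. When $\bf x$ is
automatic, the first-order theory of $\mathcal N_{\bf x}$ is decidable, by work of
B\"uchi \cite{Buchi60} and Bruy\`ere et al.~\cite{BHMV}. The same is true in
Pisot numeration systems \cite{BH,Frougny}.

For some uncountable classes one can even decide whether a sentence holds for
every word in the class. Examples are the paperfolding words \cite{GMSS}, a
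family of Toeplitz words \cite{FS}, the Sturmian words \cite{HMOSSS}, and the
binary overlap-free words \cite{SS}. The procedure of Schaeffer and Shallit
\cite{SS} for the last class has three parts. Repeated desubstitution gives each
word an infinite code. A \emph{lookup automaton} reads the code and the digits of
a position together, and returns the letter at that position. A \emph{normalizer}
takes care of the carries.

The Arnoux--Rauzy words \cite{AR} are the classical generalization of the
Sturmian words to three letters, and so they are the natural next class to
consider. Particular ones can be handled, most notably the Tribonacci word
\cite{MS}. Berth\'e, Karimov, and Vahanwala \cite{BKV} can determine which of
them a given automaton accepts, but their setting has no addition. As far as we
know, decidability for the whole class, with addition, has remained open.

In this paper we settle the question by carrying the plan of \cite{SS} over to
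this class. The code and the lookup automaton always exist, so everything depends
on the carries, which are now vectors in $\Zee^3$. Under a balance condition they
are bounded, and we get a decision procedure (Theorem~\ref{thm:dec}). Without
it, they can be steered so as to store any finite set of integers. Multiplication
then becomes definable, and the theory of the class is undecidable
(Theorems~\ref{thm:one} and~\ref{thm:class}).

Several ingredients are due to others. Cassaigne, Ferenczi, and Zamboni
\cite{CFZ} discovered that Arnoux--Rauzy words can be unbalanced. Andrieu
\cite{Andrieu} showed that every vector of $\Zee^3$ can occur as the difference
of the Parikh vectors of two factors; Lemma~\ref{lem:vectors} is a form of her
result, and we include a proof. The numeration system we use is of the kind
studied by Justin and Pirillo \cite{JP}, and writing unbounded digits in aligned
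binary segments is an idea from \cite{HMOSSS}. Coding finite sets is a familiar
route to undecidability for expansions of Presburger arithmetic; see, for
instance, \cite{HS}.

\section{Definitions and basic concepts}

Our alphabet is $A=\{1,2,3\}$, and words are indexed from $0$. The \emph{Parikh
vector} $\ab(w)\in\Zee^3$ counts the occurrences of each letter in $w$. We write
$e_a=\ab(a)$, and $\|v\|$ for the largest absolute value of a coordinate of $v$.
An infinite word is \emph{$C$-balanced} if $\|\ab(U)-\ab(V)\|\leq C$ for all
factors $U,V$ of equal length.

For $a\in A$, let $\sigma_a$ be the morphism with $\sigma_a(a)=a$ and
$\sigma_a(b)=ab$ for $b\neq a$. Then $\ab(\sigma_a(w))=M_a\ab(w)$, where the
matrix $M_a$ adds the other two coordinates to coordinate $a$. It has determinant
$1$. For a finite \emph{block} $B=b_1\cdots b_r\in A^*$ we put
$\sigma_B=\sigma_{b_1}\circ\cdots\circ\sigma_{b_r}$.

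A \emph{directive sequence} is a word ${\bf d}=d_0d_1\cdots\in A^\omega$ in which
every letter occurs infinitely often. Put $\varphi_n=\sigma_{d_0\cdots d_{n-1}}$.
For every infinite word $\bf w$, the word $\varphi_{n+1}({\bf w})$ has the form
$\varphi_n(d_n)\varphi_n({\bf w}')$. By induction, the words $\varphi_n({\bf w})$,
for ${\bf w}\in A^\omega$, all share a prefix of length
\begin{equation}
|\varphi_0(d_0)|+|\varphi_1(d_1)|+\cdots+|\varphi_{n-1}(d_{n-1})|. \label{eq:common}
\end{equation}
These prefixes converge to the \emph{standard Arnoux--Rauzy word}
${\bf c}={\bf c}({\bf d})$. For example, ${\bf d}=(123)^\omega$ gives the
Tribonacci word
$$1213121121312\cdots.$$
If ${\bf c}^{(n)}={\bf c}(d_nd_{n+1}\cdots)$, then ${\bf c}=\varphi_n({\bf c}^{(n)})$.

An \emph{Arnoux--Rauzy word} directed by $\bf d$ is an infinite word with the
same factors as ${\bf c}({\bf d})$. It is well known that ${\bf c}({\bf d})$ is
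uniformly recurrent, so these words are exactly the limits of sequences of
suffixes of ${\bf c}({\bf d})$. The \emph{theory} of a class of words is the set
of first-order sentences that hold in $\mathcal N_{\bf x}$ for every $\bf x$ in
the class.

Let $\ell_n=(|\varphi_n(1)|,|\varphi_n(2)|,|\varphi_n(3)|)$, so that
$|\varphi_n(w)|=\ab(w)\cdot\ell_n$. We have $\ell_0=(1,1,1)$, and $\ell_{n+1}$
arises from $\ell_n$ by adding coordinate $d_n$ to each of the other two. In
particular, the coordinates of $\ell_n$ have greatest common divisor $1$. The
\emph{cuts of level $n$} are the elements of
$$\Lambda_n=\{\,|\varphi_n(P)| : P \text{ is a prefix of } {\bf c}^{(n)}\,\}.$$
Thus $\Enn=\Lambda_0\supseteq\Lambda_1\supseteq\cdots$. We write $\fl{N}{n}$ for
the largest cut of level $n$ that is at most $N$.

Finally, write ${\bf d}=a_0^{k_0}a_1^{k_1}\cdots$ with $k_i\geq1$ and
$a_i\neq a_{i+1}$. The $k_i$ are the \emph{partial quotients}. Put
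$\tau_i=\sigma_{a_i}^{k_i}$ and ${\bf w}_i={\bf c}^{(k_0+\cdots+k_{i-1})}$, so that
${\bf w}_0={\bf c}$ and ${\bf w}_i=\tau_i({\bf w}_{i+1})$. We say that $\bf d$, and
every word it directs, is \emph{hereditarily $C$-balanced} if all the words
${\bf w}_i$ are $C$-balanced. The following theorem of Berth\'e, Cassaigne, and
Steiner \cite{BCS} supplies many examples. We use it only in
Section~\ref{sec:app}.

\begin{theorem}\label{thm:bcs}
If all partial quotients of $\bf d$ are at most $h$, then ${\bf c}({\bf d})$ is
$(2h+1)$-balanced.
\end{theorem}

\section{Undecidability for Arnoux--Rauzy words}

Our two negative results are as follows.

\begin{theorem}\label{thm:one}
There is a computable standard Arnoux--Rauzy word $\bf c$ such that
multiplication is definable in $\mathcal N_{\bf c}$. Moreover, multiplication is
definable in $\mathcal N_{{\bf c}({\bf d})}$ for a comeager set of directive
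sequences $\bf d$.
\end{theorem}

\begin{theorem}\label{thm:class}
The theory of the Arnoux--Rauzy words is $\Pi^1_1$-complete, and so is the theory
of the standard Arnoux--Rauzy words. In particular, both are undecidable.
\end{theorem}

The first step is to show that the cuts can be recognized from the word itself.
For an infinite word $\bf x$, let
$$O(m)=\{\,k : {\bf x}[k+t]={\bf x}[t] \text{ for all } t<m\,\}$$
be the set of occurrences of its prefix of length $m$.

\begin{lemma}\label{lem:levels}
For ${\bf x}={\bf c}({\bf d})$ there is a nondecreasing surjection
$\nu:\Enn\to\Enn$ such that $O(m)=\Lambda_{\nu(m)}$ for all $m$.
\end{lemma}

\begin{proof}
Let $a=d_0$, and let primes refer to the directive sequence $d_1d_2\cdots$, so
that ${\bf c}=\sigma_a({\bf c}')$. For $m\geq1$, let $P$ be the shortest prefix of
${\bf c}'$ with $|\sigma_a(P)a|\geq m$, and put $m'=|P|$. Then $m'<m$, and
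$m\mapsto m'$ is a nondecreasing map from the positive integers onto $\Enn$.

The word $\sigma_a(P)a$ is the prefix of $\bf c$ of length $m$ or $m+1$. In the
second case ${\bf c}[m-1]\neq a$, and then $O(m)=O(m+1)$, because in $\bf c$ every
letter other than $a$ is followed by $a$. So in both cases $O(m)$ is the set of
occurrences of $\sigma_a(P)a$. The letter $a$ occurs in $\bf c$ precisely where
the image of a letter of ${\bf c}'$ begins. Hence
$$O(m)=\{\,|\sigma_a(Q)| : QP \text{ is a prefix of } {\bf c}'\,\}.$$
It follows that $O'(m')=\Lambda'_n$ implies $O(m)=\Lambda_{n+1}$.

Now define $\nu(0)=0$ and $\nu(m)=1+\nu'(m')$, by recursion on $m$, for all
directive sequences at once. Induction on $m$ shows that $\nu$ is nondecreasing
and that $O(m)=\Lambda_{\nu(m)}$. Induction on $n$ shows that $\nu$ takes the
value $n$.
\end{proof}

The function $f(m,N)=\max\{k\leq N: k\in O(m)\}$ is defined in every
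$\mathcal N_{\bf x}$ by one fixed formula. For a tuple $\vec N=(N_1,\ldots,N_5)$,
let $\In(z,\vec N)$ be the formula
$$\exists m\ \ f(m,N_5)\neq f(m+1,N_5)\ \wedge\
z+f(m,N_3)+f(m,N_4)=f(m,N_1)+f(m,N_2).$$
We say that $\vec N$ \emph{stores} the set $\{z:\In(z,\vec N)\}$. By
Lemma~\ref{lem:levels}, in a standard Arnoux--Rauzy word this set consists of the
nonnegative numbers of the form
\begin{equation}
\fl{N_1}{n}+\fl{N_2}{n}-\fl{N_3}{n}-\fl{N_4}{n},
\qquad\text{where } \fl{N_5}{n}\neq\fl{N_5}{n+1}. \label{eq:stored}
\end{equation}
So $N_5$ selects some levels, and each selected level contributes one number. The
next lemma lets us control these numbers.

\begin{lemma}\label{lem:vectors}
Given $v\in\Zee^3$, one can compute a block $B$, beginning with $12$ and ending
with $123$, and words $P_1,P_2,P_3,P_4$, such that
\begin{equation}
v=\ab(P_1)+\ab(P_2)-\ab(P_3)-\ab(P_4) \label{eq:realize}
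\end{equation}
and each $P_s$ is a proper prefix of $\sigma_B(b)$ for every letter $b$.
\end{lemma}

\begin{proof}
Call $P$ a \emph{$B$-prefix} if it is a prefix of $\sigma_B({\bf w})$ for every
infinite word $\bf w$. Say that $B$ \emph{realizes} $v$ if \eqref{eq:realize}
holds for some $B$-prefixes $P_s$. Let $R$ be the set of vectors realized by some
block. We first show that $R=\Zee^3$.

The set $R$ contains $0$ and is invariant under permutations of the coordinates.
If $P$ is a $B$-prefix, then $\sigma_a(P)$ and $\sigma_a(P)a$ are both
$aB$-prefixes. Therefore
$$v\in R\ \implies\ M_av+\delta e_a\in R\qquad(a\in A,\ -2\leq\delta\leq2).$$
In particular, if two coordinates of $v\in R$ have sum $-1$, $0$, or $1$, then we
can change the third by $\pm1$, and hence to any value, without leaving $R$.

This gives $(0,0,k)\in R$ for all $k$. If $(n,-n,k)\in R$ for all $k$, then the
moves
$$(n,-n,n)\ \to\ (-n-1,-n,n)\ \to\ (-n-1,n+1,n)\ \to\ (-n-1,n+1,k)$$
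stay in $R$. By induction and symmetry, $R$ contains every vector that has two
coordinates with sum $0$.

Now let $v$ be arbitrary, and let $s_a$ be the sum of its two coordinates other
than coordinate $a$. Replacing $v$ by $M_a^{-1}v$ leaves $s_a$ unchanged and
subtracts $s_a$ from each of the other two sums. If none of $s_1,s_2,s_3$ is
zero, then two of them have the same sign. We run the subtractive Euclidean
algorithm on these two until one vanishes. The resulting vector lies in $R$, and
$v$ is its image under a product of matrices $M_a$. Hence $v\in R$. All these
steps are effective.

To finish, let $B_0$ realize $(M_1M_2)^{-1}v$. Then $12B_0$ realizes $v$, say with
words $P_1,\ldots,P_4$. Put $B=12B_0(123)^r$, where $r\geq1$ is so large that all
three words $\sigma_B(b)$ are longer than all the $P_s$. This is possible because
$\sigma_{123}$ lengthens every nonempty word. Each $\sigma_B(b)$ is a prefix of a
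word $\sigma_{12B_0}({\bf w})$, so it has every $P_s$ as a proper prefix.
\end{proof}

\begin{lemma}\label{lem:store}
Given a block $D$ and a finite nonempty set $Z\subseteq\Enn$, one can compute a
block $D'$ that extends $D$ and ends with $123$, and a tuple $\vec N$, such that
$\vec N$ stores $Z$ in ${\bf c}({\bf d})$ whenever $\bf d$ begins with $D'$.
\end{lemma}

\begin{proof}
Write $Z=\{z_1,\ldots,z_r\}$, and put $z_{r+1}=0$ and $n_1=|D|$. For
$i=1,\ldots,r$ in turn, we do the following. The block $DB_1\cdots B_{i-1}$ built
so far has length $n_i$ and determines $\ell_{n_i}$. The coordinates of
$\ell_{n_i}$ have greatest common divisor $1$, so we can find $v_i\in\Zee^3$ with
$$v_i\cdot\ell_{n_i}=z_i-z_{i+1}.$$
Lemma~\ref{lem:vectors}, applied to $v_i$, gives a block $B_i$ and words
$P_{i,1},\ldots,P_{i,4}$. Let $P_{i,5}$ be the one-letter word $1$. It too is a
proper prefix of every $\sigma_{B_i}(b)$, since these words begin with
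$\sigma_1(2)=12$. Put $n_{i+1}=n_i+|B_i|$.

Let $D'=DB_1\cdots B_r$, and suppose that $\bf d$ begins with $D'$. For
$1\leq s\leq5$, define
$$Q_{r+1,s}=\epsilon,\qquad Q_{i,s}=\sigma_{B_i}(Q_{i+1,s})\,P_{i,s},\qquad
N_s=|\varphi_{n_1}(Q_{1,s})|.$$
We have ${\bf c}^{(n_i)}=\sigma_{B_i}({\bf c}^{(n_{i+1})})$, and $P_{i,s}$ is a
proper prefix of the image of every letter. By downward induction, $Q_{i,s}$ is a
prefix of ${\bf c}^{(n_i)}$. For the same reason, the largest cut of level
$n_{i+1}$ not exceeding $|\varphi_{n_i}(Q_{i,s})|$ is
$|\varphi_{n_{i+1}}(Q_{i+1,s})|$. Hence
$$\fl{N_s}{n_i}=|\varphi_{n_i}(Q_{i,s})|=\sum_{j=i}^{r}\ab(P_{j,s})\cdot\ell_{n_j}
\qquad(1\leq i\leq r+1).$$
It follows that
$$\fl{N_1}{n_i}+\fl{N_2}{n_i}-\fl{N_3}{n_i}-\fl{N_4}{n_i}
=\sum_{j=i}^r v_j\cdot\ell_{n_j}=z_i .$$

It remains to see which levels $N_5$ selects. We have $\fl{N_5}{n}=N_5$ for
$n\leq n_1$, and $\fl{N_5}{n}=0$ for $n\geq n_{r+1}$. In ${\bf c}^{(n_i)}$, the
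prefix $Q_{i,5}$ ends in the middle of the image $\sigma_1(2)=12$ of a letter of
${\bf c}^{(n_i+1)}$, and this image starts right after $\sigma_{B_i}(Q_{i+1,5})$.
Therefore
$$\fl{N_5}{n_i}>\fl{N_5}{n_i+1}=\fl{N_5}{n_{i+1}} .$$
So the selected levels are exactly $n_1,\ldots,n_r$, and by \eqref{eq:stored} the
tuple $\vec N$ stores $Z$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:class}]
Let $\Div(p,z)$ be the formula
$$\exists\vec N\ \ \In(z,\vec N)\ \wedge\ \forall t\
\Bigl(\bigl(t>0\wedge\In(t,\vec N)\bigr)\implies
\exists u\ \bigl(u+p=t\wedge\In(u,\vec N)\bigr)\Bigr).$$
In every infinite word, if $p\geq1$ and $\Div(p,z)$ holds, then $p$ divides $z$:
starting at $z$, we can keep subtracting $p$ until we reach $0$. Conversely, if
$p$ divides $z$ and the set $\{0,p,2p,\ldots,z\}$ is stored by some tuple, then
$\Div(p,z)$ holds. Let $\Theta$ be the sentence
$$\forall p\geq1\ \ \Div(p,0)\ \wedge\ \forall z\ \bigl(\Div(p,z)\implies\Div(p,z+p)\bigr).$$
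Then $\Theta$ holds in $\mathcal N_{\bf x}$ if and only if $\Div$ defines
divisibility by positive integers. In particular, it holds if every finite
nonempty set is stored.

Addition and divisibility define multiplication in the usual way (see
\cite{Robinson}): for $p\geq1$ the number $p^2+p$ is the least common multiple of
$p$ and $p+1$, and $2pq+p^2+q^2=(p+q)^2$. So one fixed formula defines
multiplication in every word that satisfies $\Theta$.

Fix an effective list $Z_0,Z_1,\ldots$ of the finite nonempty subsets of $\Enn$.
For a set $X\subseteq\Enn$ we build a sequence ${\bf d}_X$ in stages. At stage $j$
we append the letter $1$ if $j\in X$ and the letter $2$ otherwise, and then extend
the current block by Lemma~\ref{lem:store}, with $Z=Z_j$. Every stage ends with
$123$, so ${\bf d}_X$ is a directive sequence. The word ${\bf c}({\bf d}_X)$
stores every $Z_j$, and thus satisfies $\Theta$. Taking $X=\emptyset$ gives a
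computable word. Lemma~\ref{lem:store} also shows that, for each $j$, the word
${\bf c}({\bf d})$ stores $Z_j$ for all $\bf d$ in a dense open set. This proves
Theorem~\ref{thm:one}.

For Theorem~\ref{thm:class}, note that $\bf d$ can be computed from
${\bf c}({\bf d})$. Indeed, $d_0$ is the first letter, and cutting the word before
each occurrence of $d_0$ yields ${\bf c}^{(1)}$. From ${\bf d}_X$ we recover $X$ by
rerunning the construction. So a single oracle machine computes $X$ from
${\bf c}({\bf d}_X)$, for every $X$. Arithmetizing this machine gives a formula
$\chi(j)$, using addition, multiplication, and the word, that defines $X$ in
${\bf c}({\bf d}_X)$.

Now let $\psi(X)$ be a first-order sentence of arithmetic with a set parameter
$X$. Substitute $\chi$ for $X$, and eliminate multiplication using its definition
above. Call the result $\psi^*$. If some set $X$ satisfies $\psi$, then
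${\bf c}({\bf d}_X)$ satisfies $\Theta\wedge\psi^*$. Conversely, if any infinite
word satisfies $\Theta\wedge\psi^*$, then the set that $\chi$ defines in that word
satisfies $\psi$. Hence, for either of our two classes,
$$\neg(\Theta\wedge\psi^*)\text{ belongs to the theory}\iff\forall X\ \neg\psi(X).$$
Deciding the right-hand side is a $\Pi^1_1$-complete problem, so both theories are
$\Pi^1_1$-hard. They are in $\Pi^1_1$ because membership in each class, and the
truth of a given sentence in $\mathcal N_{\bf x}$, are uniformly $\Delta^1_1$ in
the pair $({\bf d},{\bf x})$.
\end{proof}

For comparison, Halpern \cite{Halpern} showed that Presburger arithmetic with an
\emph{arbitrary} unary predicate is $\Pi^1_1$-complete. So restricting to
Arnoux--Rauzy words does not make the problem any easier.

\begin{remark}
Theorem~\ref{thm:class} also holds for Arnoux--Rauzy words on $k\geq4$ letters,
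defined by the same morphisms. Lemmas~\ref{lem:levels}--\ref{lem:store} go through
with blocks $B_i$ and words $P_{i,s}$ over $\{1,2,3\}$, provided that the first
three coordinates $\alpha,\beta,\gamma$ of $\ell_{|D|}$ have greatest common
divisor $1$. The letters $1,2,3$ preserve this condition. After each stage, we
also append $b^g$ for every further letter $b$ in turn, where
$g=\gcd(\alpha-\beta,\alpha-\gamma)$. Here $g>0$, since the stage ended with the
letter $3$. Appending $b^g$ adds the same multiple of $g$ to
$\alpha,\beta,\gamma$. A prime dividing the three new values would divide $g$, and
hence the three old values. So the condition is preserved.
\end{remark}

\section{Decidability under a balance condition}

We now show that the method of \cite{SS} succeeds when imbalance is ruled out. No
bound on the partial quotients is assumed.

\begin{theorem}\label{thm:dec}
There is an algorithm that, given $C$ and a first-order sentence, decides whether
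the sentence holds in all hereditarily $C$-balanced Arnoux--Rauzy words.
\end{theorem}

We rely on B\"uchi's theorem \cite{Buchi62}: the $\omega$-regular languages are
effectively closed under Boolean operations and projection, their emptiness
problem is decidable, and each nonempty one contains an ultimately periodic word.

We begin with the digits of a position $N$. Let $P_0$ be the prefix of
${\bf w}_0$ of length $N$. Given the prefix $P_i$ of ${\bf w}_i$, let $P_{i+1}$ be
the longest prefix of ${\bf w}_{i+1}$ such that $\tau_i(P_{i+1})$ is a prefix of
$P_i$. Let $\lambda_i$ be the letter that follows $P_i$ in ${\bf w}_i$. Since
$\tau_i(a_i)=a_i$ and $\tau_i(b)=a_i^{k_i}b$ for $b\neq a_i$, we have
$P_i=\tau_i(P_{i+1})\,a_i^{b_i}$, where
\begin{equation}
0\leq b_i\leq k_i,\qquad b_i=0\ \text{ if }\ \lambda_{i+1}=a_i,\qquad
\lambda_i=\begin{cases}a_i,&\text{if } b_i<k_i;\\ \lambda_{i+1},&\text{if } b_i=k_i.\end{cases}
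\label{eq:digits}
\end{equation}
We call $b_0,b_1,\ldots$ the \emph{digits} of $N$. The lengths
$|\tau_0\cdots\tau_{i-1}(b)|$ tend to infinity, so $P_i$ is empty and $b_i=0$ for
all large $i$. Thus $N=\sum_i b_ig_i$, where $g_i=|\tau_0\cdots\tau_{i-1}(a_i)|$.

Conversely, if a sequence $(b_i)$ is eventually zero and satisfies
\eqref{eq:digits} for some letters $\lambda_i$, then downward induction shows that
it is the digit sequence of exactly one $N$. Of two numbers, the larger is the one
with the larger digit at the highest index where they differ. Every prefix of
${\bf w}_i$ is the word $P_i$ of some $N$.

Next we define the carries. Take four numbers $N^1,\ldots,N^4$, with prefixes
$P^s_j$ and digits $b^s_j$, and put
$$\Delta_j=\ab(P^1_j)+\ab(P^2_j)-\ab(P^3_j)-\ab(P^4_j).$$
The vectors $\Delta_j$ are eventually zero, and they satisfy
\begin{equation}
\Delta_j=M_{a_j}^{k_j}\Delta_{j+1}+(b^1_j+b^2_j-b^3_j-b^4_j)\,e_{a_j}. \label{eq:carry}
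\end{equation}

\begin{lemma}\label{lem:carry}
Suppose that $\bf d$ is hereditarily $C$-balanced and that the coordinates of
$\Delta_i$ have sum $0$. Then $\|\Delta_i\|\leq C$, and $\|\Delta_j\|\leq13C+7$ for
all $j>i$.
\end{lemma}

\begin{proof}
The hypothesis says that $|P^1_i|+|P^2_i|=|P^3_i|+|P^4_i|$. Exchanging the pairs
$(N^1,N^2)$ and $(N^3,N^4)$ if necessary, we may assume that $|P^1_i|\geq|P^3_i|$
and $|P^4_i|\geq|P^2_i|$. These inequalities persist for all $j\geq i$. So
$\Delta_j=\ab(U)-\ab(V)$ for two factors $U,V$ of ${\bf w}_j$. When $j=i$ they have
the same length, which gives the first claim.

Let $j>i$. Let $\ell$ be the vector of lengths of the images of the letters under
$\tau_i\cdots\tau_{j-1}$, and let $\mu$ be its largest coordinate. Each of the four
differences $|P^s_i|-\ab(P^s_j)\cdot\ell$ lies in $[0,\mu)$, so
$|\Delta_j\cdot\ell|<2\mu$. Remove a suffix $S$ from the longer of $U,V$ to make
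their lengths equal. Since ${\bf w}_j$ is $C$-balanced, we get
$\Delta_j=\pm\ab(S)+e$ with $\|e\|\leq C$. Consequently
$$\ab(S)\cdot\ell<(3C+2)\mu .$$

The vector $\ell$ is obtained from $(1,1,1)$ by repeatedly adding one coordinate
to the other two. This operation preserves the property that each coordinate is
less than the sum of the others. So the two largest coordinates of $\ell$ both
exceed $\mu/2$. The last coordinate added was $a_{j-1}$, which is therefore
strictly the smallest. As $a_j\neq a_{j-1}$, coordinate $a_j$ exceeds $\mu/2$.

Hence $S$ contains at most $6C+3$ occurrences of $a_j$. Of any two consecutive
letters of ${\bf w}_j$, at least one is $a_j$. So $|S|\leq12C+7$, and the second
claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
We code $\bf d$ by an infinite word divided into segments. Segment $i$ has one
position for each binary digit of $k_i$. It holds $k_i$, least significant digit
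first, and its first position is labelled with $a_i$. The well-formed codes of
directive sequences form an $\omega$-regular set. A sequence $(b_i)$ with
$0\leq b_i\leq k_i$ is written on a parallel track, with $b_i$ in binary in segment
$i$, padded with zeros. An index $i$ is specified by marking its segment. A finite
automaton can test any fixed linear equation or inequality between the numbers in
one segment.

\medskip\noindent\emph{Lookup.} By guessing the letters $\lambda_i$ and checking
\eqref{eq:digits}, a B\"uchi automaton can verify that a track holds the digits of
some number $N$. It can also determine ${\bf c}[N]=\lambda_0$, which is $a_j$ for
the least $j$ with $b_j<k_j$. The order on numbers is $\omega$-regular as well.

\medskip\noindent\emph{Carries.} Put $K=13C+7$. Let
$\Carry(i,N^1,N^2,N^3,N^4,v)$ state that there is a sequence $(v_j)_{j\geq i}$ in
$\{-K,\ldots,K\}^3$ that starts with $v_i=v$, is eventually zero, and satisfies the
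recurrence \eqref{eq:carry} in place of $\Delta_j$. The matrix $M_a^k$ adds $k$
times the sum of the other two coordinates to coordinate $a$. So once $v_j$ and
$v_{j+1}$ are fixed, the recurrence is a linear condition on $k_j$ and the four
digits. An automaton can guess the $v_j$ and check this condition in each segment.
Thus $\Carry$ is $\omega$-regular. For every $\bf d$, if it holds then
$v=\Delta_i$, because the recurrence determines an eventually zero sequence.

We claim that $\bf d$ is hereditarily $C$-balanced if and only if the following
condition holds:
\begin{quote}
for all $i$ and all $N^1,N^2,N^3$ with $N^1\geq N^3$, there exist $N^4$ and a
vector $v$ with coordinate sum $0$ such that $\|v\|\leq C$ and
$\Carry(i,N^1,N^2,N^3,N^4,v)$.
\end{quote}
If $\bf d$ is hereditarily $C$-balanced, choose $N^4$ with
$|P^4_i|=|P^1_i|+|P^2_i|-|P^3_i|$ and apply Lemma~\ref{lem:carry}. For the
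converse, let $U,V$ be factors of ${\bf w}_i$ of equal length. Choose
$N^1\geq N^3$ and $N^2$ such that $P^1_i=P^3_iU$ and $P^2_iV$ is a prefix of
${\bf w}_i$. Since $v=\Delta_i$ has coordinate sum $0$, we must have
$P^4_i=P^2_iV$. Hence $\ab(U)-\ab(V)=v$, and $\|v\|\leq C$. This proves the claim.

So the codes of hereditarily $C$-balanced directive sequences form an
$\omega$-regular set, and from now on we work inside it. By
Lemma~\ref{lem:carry}, we have $N^1+N^2=N^3$ if and only if
$\Carry(0,N^1,N^2,N^3,0,v)$ holds for some $v$ with coordinate sum $0$. Addition is
therefore $\omega$-regular.

\medskip\noindent\emph{Nonstandard words.} Say that $N$ \emph{agrees} with a
sequence ${\bf y}=(y_i)$ \emph{below $j$} if its digits satisfy $b_i=y_i$ for all
$i<j$. Call $\bf y$ an \emph{intercept} if for every $j$ some $N$ agrees with it
below $j$. This is an $\omega$-regular condition.

An intercept has $y_i<k_i$ for infinitely many $i$. Indeed, if $b_i=k_i$ for all
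$i$ in an interval, then by \eqref{eq:digits} the letter $\lambda_{i+1}$ is
constant there and differs from every $a_i$. This is impossible once the $a_i$ in
the interval include all three letters.

Suppose that $N$ agrees with $\bf y$ below $j$, and put $r=\sum_{i<j}y_ig_i$. The
suffix of $\bf c$ starting at position $N-r$ is an image under
$\tau_0\cdots\tau_{j-1}$. By \eqref{eq:common}, it has the same first
$\sum_{i<j}k_ig_i$ letters as $\bf c$. Hence
$${\bf c}[N+n]={\bf c}[r+n]\qquad\text{for } n<\sum_{i<j}(k_i-y_i)g_i,$$
and this bound tends to infinity with $j$. So, for each $n$, the letter
${\bf c}[N+n]$ is the same for all $N$ that agree with $\bf y$ far enough. Call it
${\bf x}_{\bf y}[n]$.

The word ${\bf x}_{\bf y}$ is a limit of suffixes of $\bf c$. Conversely, given a
convergent sequence of suffixes, we can pass to a subsequence along which every
digit of the starting position is eventually constant. So every limit of suffixes
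has the form ${\bf x}_{\bf y}$. The words ${\bf x}_{\bf y}$ are thus exactly the
Arnoux--Rauzy words directed by $\bf d$. Furthermore, ${\bf x}_{\bf y}[n]=a$ if and
only if, for every $j$, some $N$ agrees with $\bf y$ below $j$ and has
${\bf c}[N+n]=a$. This relation is $\omega$-regular.

\medskip
All the atomic relations of $\mathcal N_{{\bf x}_{\bf y}}$ are now recognized by
automata that read the code of $({\bf d},{\bf y})$ on additional tracks. By
induction on a given sentence, we can construct a B\"uchi automaton that accepts
the codes of exactly those pairs $({\bf d},{\bf y})$ for which $\bf d$ is
hereditarily $C$-balanced and the sentence holds in ${\bf x}_{\bf y}$. We apply
this to the negation of the input sentence, and test for emptiness.
\end{proof}

\section{Applications}\label{sec:app}

We first specialize to bounded partial quotients.

\begin{corollary}\label{cor:bounded}
For each $h$, the theory of the Arnoux--Rauzy words with partial quotients at most
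$h$ is decidable, uniformly in $h$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:bcs} applies to every ${\bf w}_i$, so these words are
hereditarily $(2h+1)$-balanced. Intersect the automaton from the proof of
Theorem~\ref{thm:dec} with the $\omega$-regular condition that all $k_i\leq h$.
\end{proof}

For example, given $h$ and a rational number $\alpha$, one can decide whether some
Arnoux--Rauzy word with partial quotients at most $h$ avoids $\alpha$-powers, and
compute an automaton describing all such words.

Next we ask when a property can be tested on periodic directive sequences alone.

\begin{corollary}
\leavevmode
\begin{itemize}
\item[(a)] A sentence that holds in some hereditarily $C$-balanced Arnoux--Rauzy
word also holds in one whose directive sequence and intercept are ultimately
periodic.
\item[(b)] The sentence $\Theta$ holds in ${\bf c}({\bf d})$ for a comeager set of
$\bf d$, but it fails in every Arnoux--Rauzy word that is hereditarily
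$C$-balanced for some $C$. In particular, it fails whenever the directive sequence
is ultimately periodic.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), the automaton for the sentence accepts some code, and hence an ultimately
periodic one.

The first claim of (b) was shown in the proof of Theorem~\ref{thm:one}. Suppose
that $\Theta$ held in a hereditarily $C$-balanced word. By (a), it would hold in
such a word $\bf x$ with an ultimately periodic code. The theory of
$\mathcal N_{\bf x}$ is decidable, since we can test whether a B\"uchi automaton
accepts that code. But $\Theta$ makes multiplication definable in
$\mathcal N_{\bf x}$, a contradiction. Finally, an ultimately periodic directive
sequence has bounded partial quotients, so it is hereditarily balanced by
Theorem~\ref{thm:bcs}.
\end{proof}

\section{Going further}

Our theorems settle the problem for the class as a whole, but they do not classify
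its individual members. We do not know whether multiplication is definable in
every Arnoux--Rauzy word that is not hereditarily $C$-balanced for any $C$. Nor do
we know what happens for a directive sequence whose letters are chosen
independently and uniformly at random. Such a sequence has unbounded partial
quotients, but there is no reason to expect it to contain the blocks of
Lemma~\ref{lem:store} at the places where they are needed.

We have not implemented the procedure of Theorem~\ref{thm:dec}. The bound $13C+7$
is generous, and for small $h$ the set of carries that really occur may be small
enough to make Corollary~\ref{cor:bounded} usable in a theorem-prover.

\end{document}
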